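\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Planar Penning Traps of Arbitrary Harmonic Order with Deep Electrode Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the axial potential of a planar Penning trap with deep gaps of width $w$ from the full boundary-value problem, without assuming a potential profile across the gaps. The result is a closed formula with an error $O(w^{4-\alpha})$ for every $\alpha>0$. The gap models of Mal \emph{et al.} [arXiv:2608.17984] have errors of order $w^2\ln(1/w)$, and the new terms account for most of the discrepancy between those models and their finite-element simulations. We then solve the design problem in closed form for every number $N\ge3$ of gaps, cancelling the amplitude dependence of the axial frequency through order $2N-1$. Previous designs reach fifth order. We also prove that four gaps suffice for ninth order. All of these designs persist exactly for sufficiently narrow deep gaps.
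\end{abstract}
\maketitle

\section{Introduction}

Planar Penning traps hold a charged particle above concentric electrodes that lie in a single plane. They were proposed for quantum-information processing with single electrons \cite{stahl}, and early experiments identified the amplitude dependence of the axial frequency as the main obstacle to detecting one electron \cite{bushev}. Two facing electrode planes remove the odd anharmonicities and have recently been used to trap single electrons \cite{fang}, but they give up the open geometry. With one plane, radii and voltages must be chosen to cancel the leading coefficients in
\begin{equation}
\omega_z(A)=\omega_z\Big(1+\sum_{k\ge2}a_kA^k\Big),
\end{equation}
where $A$ is the scaled oscillation amplitude.

Goldman and Gabrielse \cite{gg} showed that two gaps cannot give $a_2=0$, and found three-gap traps with $a_2=\dots=a_5=0$. Mal \emph{et al.} \cite{mal} extended this optimization to micro-traps, where the gaps are not negligible, using linear, cubic and corner-law models of the potential across a gap. Their finite-element (FEM) simulations show that these models fail for wide gaps. A design with a predicted thermal frequency width of $3$\,Hz has a simulated width of $58$\,kHz and has to be re-optimized numerically. They also point to a fourth gap as the way to cancel $a_6$, without giving a design.

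The physical effect that such models omit was described by Schmied \cite{schmied}: the field of the surrounding electrodes and the curvature of a gap polarize it. He calculated this to leading order for infinitely thin electrodes and estimated a correction factor for thick ones numerically. For a straight deep slot, the conformal map and the field penetration are classical \cite{carter}. Here we obtain the complete second-order effect of deep annular gaps and prove a bound on the remainder. We use matched expansions \cite{mnp}, controlled by the maximum principle.

Ring electrodes have also been used to cancel low-order multipoles in radio-frequency traps \cite{clark}, and zeros of orthogonal polynomials have long served in coil design \cite{garrett}. We show that the planar Penning trap leads to a quadrature problem, which can be solved with quasi-orthogonal polynomials \cite{shohat}.

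Section~\ref{setup} defines the problem, and Sec.~\ref{gaps} derives the potential with deep gaps, Eq.~\eqref{main}. Section~\ref{design} gives the closed-form $N$-gap designs and Sec.~\ref{four} the ninth-order four-gap design. Both are carried over to deep gaps in Sec.~\ref{effect}. Section~\ref{fem} compares the theory with the simulations published in \cite{mal}, and Sec.~\ref{summ} summarizes the results. No simulations were performed for this work. All numbers are evaluations of the stated formulas or are quoted from \cite{mal}.

\section{The Planar Penning Trap and its Anharmonicities}
\label{setup}

\subsection{Geometry and Boundary Conditions}

The trap has $N$ gaps centered at radii $\rho_1<\dots<\rho_N$ and $N+1$ electrodes at voltages $V_i$. We set $V_{N+1}=0$ and $\Delta V_i=V_{i+1}-V_i$. For gaps of zero width, the potential $V^{(0)}$ on the axis is \cite{gg}
\begin{equation}
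V^{(0)}(0,z)=\sum_{i=1}^N\Delta V_i\,\Phi(\rho_i,z),\qquad
\Phi(\rho,z)=\frac{z}{\sqrt{\rho^2+z^2}}-1 .
\label{gapless}
\end{equation}

A \emph{deep gap} is the annular slot $|\rho-\rho_i|<w/2$, $z\le0$, whose walls belong to the two adjacent electrodes. The true potential $V$ is the bounded solution of Laplace's equation in the half-space $z>0$ together with the slots. It equals $V_i$ on electrode $i$ and vanishes far above the plane. This is the geometry simulated in \cite{mal}, with the depth taken to infinity. Those simulations found no significant dependence on depth beyond three to four gap widths.

A grounded cylindrical enclosure can be included in Sec.~\ref{gaps}. In that case $\Phi$ denotes the corresponding Fourier--Bessel series \cite{gg,mal}. In both cases
\begin{equation}
\partial_\rho^2\Phi-\rho^{-1}\partial_\rho\Phi+\partial_z^2\Phi=0 ,
\label{stream}
\end{equation}
as is seen directly from Eq.~\eqref{gapless}, or term by term in the series.

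\subsection{Amplitude-Dependent Axial Frequency}

Except in Sec.~\ref{fem}, lengths are measured in units of the trapping height $z_0$, and voltages in units of $z_0^2\,\partial_z^2V(0,z_0)$. With $t=z-1$ we write
\begin{equation}
V(0,z)=\frac12\sum_kC_kt^k,\qquad c_k=\frac{k+1}{2}\,C_{k+1},
\end{equation}
so that $C_1=0$, $C_2=1$, and the $c_k$ are the Taylor coefficients of $\partial_zV$.

Let $U=\frac12\sum_{k\ge3}C_kt^k$. Expanding the phase-space area enclosed by an orbit in powers of $U$, and differentiating with respect to the energy $E$, gives the period
\begin{equation}
\frac{\mathcal T}{2\pi}=\sum_{k\ge0}\frac{(-1)^k}{k!}\,\partial_E^k\langle U^k\rangle,\qquad
\langle t^{2j}\rangle=\binom{2j}{j}\Big(\frac E2\Big)^j,\quad\langle t^{2j+1}\rangle=0 .
\label{period}
\end{equation}
Since $E=A^2/2+O(A^3)$, the statement $\mathcal T=2\pi+O(E^N)$ is equivalent to $a_2=\dots=a_{2N-1}=0$.

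Suppose first that $N\ge3$ and
\begin{equation}
C_1=0,\qquad C_2=1,\qquad C_3=\dots=C_{2N-2}=0,\qquad C_{2N}=0 .
\label{cond}
\end{equation}
The term $k=1$ of Eq.~\eqref{period} is then $O(E^N)$, and all later terms are $O(E^{2N-3})$. Hence $a_2=\dots=a_{2N-1}=0$. The configuration optimized in \cite{mal} is the case $N=3$.

For $C_3=C_4=C_6=0$, Eq.~\eqref{period} reads
\begin{align}
\frac{\mathcal T}{2\pi}={}&1-\frac{35}{16}\Big(c_7-\frac{36}{25}c_4^2\Big)E^3-\frac{63}{16}\Big(c_9-\frac{22}{7}c_4c_6\Big)E^4\nonumber\\
&-\Big(\frac{231}{32}c_{11}-\frac{1001}{40}c_4c_8-\frac{1287}{112}c_6^2\Big)E^5+O(E^6).
\label{period2}
\end{align}
The $E^3$ term agrees with Eq.~(25g) of \cite{gg}. Thus $a_2=\dots=a_9=0$ whenever
\begin{equation}
c_0=0,\quad c_1=1,\quad c_2=c_3=c_5=0,\quad c_7=\tfrac{36}{25}c_4^2,\quad c_9=\tfrac{22}{7}c_4c_6 .
\label{cond9}
\end{equation}

\section{Axial Trap Potential in the Presence of Deep Gaps}
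\label{gaps}

We let $w\to0$ while the voltages and the distinct, positive radii stay in a compact set. The notation $X\lesssim Y$ means that for every $\alpha>0$ there is a constant $C$ with $|X|\le Cw^{-\alpha}Y$. Logarithms of $w$ are therefore absorbed.

We fix a gap $i$ and put $\xi=\rho-\rho_i$, $Z=\xi+iz$, $r=|Z|$ and $\ell=w/\pi$. The \emph{mouth} of the gap is the segment $|\xi|<w/2$, $z=0$. The symbol $\nabla^2$ is the two-dimensional Laplacian in $(\xi,z)$, and a superscript $e$ marks the part of a function that is even in $\xi$.

\subsection{The Straight Gap}

The upper half of the $\zeta$-plane is mapped onto the half-plane with one slot by
\begin{equation}
Z=\ell\Big[\sqrt{\zeta^2-1}+\arcsin\frac1\zeta\Big],\qquad
\ell\zeta=Z-\frac{\ell^2}{2Z}+O\Big(\frac{\ell^4}{r^3}\Big)\quad(|\zeta|\to\infty).
\label{map}
\end{equation}
The real points $\zeta=x$ with $0<|x|<1$ map to the walls, at height $z(x)=\ell[\sqrt{1-x^2}-\operatorname{arsech}|x|]$. We use three harmonic functions,
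\begin{equation}
S=\frac12-\frac{\arg\zeta}{\pi},\qquad P=\ell\operatorname{Im}\zeta,\qquad
T=2\xi S-\frac2\pi z\ln|\zeta|+T_1 .
\end{equation}
The first two terms of $T$ are the real part of $(2i/\pi)Z\ln(-i\zeta)$. The function $T_1$ is the Poisson integral, in the $\zeta$-plane, of the values $(2/\pi)z(x)\ln|x|$ on $|x|<1$ and zero elsewhere.

On the metal we then have $S=\frac12\operatorname{sgn}\xi$, $P=0$ and $T=|\xi|$. The function $S$ is odd in $\xi$, while $P$, $T$ and $T_1$ are even. Since $T$ is constant on the walls and $O(\ln^2|\zeta|)$ at $\zeta=0$, it is bounded in the slot by the Phragm\'en--Lindel\"of principle. Replacing $\zeta$ by $Z/\ell$ and omitting $T_1$ gives the gapless counterparts $S_0$, $z$ and $T_0$.

In $z>0$, each of $S-S_0$, $P-z$ and $T_1$ is the Poisson integral of its values $f$ on the mouth. Its far field is therefore
\[
\frac{z}{\pi r^2}\int f\,d\xi+\frac{2\xi z}{\pi r^4}\int\xi f\,d\xi+\dots .
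\]
Comparison with Eq.~\eqref{map} gives the mouth integrals
\begin{equation}
\int\xi(S-S_0)\,d\xi=-\frac{\ell^2}{2},\qquad\int P\,d\xi=\frac{\pi\ell^2}{2},\qquad
\int T_1\,d\xi=\frac{4\ell}{\pi}\int_0^1z(x)\ln x\,dx=\ell^2\Big(\frac32+\ln2\Big).
\label{ints}
\end{equation}
The last step uses $\int_0^1\sqrt{1-x^2}\ln x\,dx=-\frac\pi8(1+2\ln2)$ and $\int_0^1\operatorname{arsech}x\,\ln x\,dx=-\frac\pi2(1+\ln2)$.

\subsection{The Gapless Potential near an Annular Step}

With $\bar V=(V_i+V_{i+1})/2$, define
\begin{equation}
v=\sqrt{\rho/\rho_i}\,(V-\bar V),\qquad v_0=\sqrt{\rho/\rho_i}\,(V^{(0)}-\bar V).
\end{equation}
Both satisfy $\nabla^2v=-qv$ with $q=1/(4\rho^2)$. On the two adjacent electrodes, both equal $\frac12\Delta V_i\operatorname{sgn}\xi\,\sqrt{1+\xi/\rho_i}$. We write
\begin{equation}
v_0=\Delta V_iS_0+\frac{\Delta V_i}{4\rho_i}T_0+\hat Fz+\psi .
\label{outer}
\end{equation}
The remainder $\psi$ is bounded and has the boundary values
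\[
g(\xi)=\tfrac12\Delta V_i\operatorname{sgn}\xi\,\Big[\sqrt{1+\xi/\rho_i}-1-\frac{\xi}{2\rho_i}\Big].
\]
Here $g=O(\xi^2)$ with $g''$ bounded, and $g^e=O(|\xi|^3)$ with $(g^e)''=O(|\xi|)$.

We use a standard property of Poisson's equation \cite{cf}. If a bounded function has Laplacian $O(r^\nu)$ with non-integer $\nu>-1$, then it differs from a harmonic polynomial of degree less than $\nu+2$ by $O(r^{\nu+2})$, and the gradient of the difference is $O(r^{\nu+1})$.

The odd reflection of $\psi-g$ in $z$ has a bounded Laplacian, so we may take $\nu=-\alpha$. By parity the polynomial is a multiple of $z$, and we choose $\hat F$ to make it vanish. This gives the first bound in Eq.~\eqref{psi} below, and with it $v_0^e=O(r^{1-\alpha})$. The Laplacian of the reflected $(\psi-g)^e$ is then $O(r^{1-\alpha})$. The only harmonic polynomials of degree at most two that are even in $\xi$ and odd in $z$ are again the multiples of $z$. Therefore
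\begin{equation}
|\psi|+r|\nabla\psi|=O(r^{2-\alpha}),\qquad|\psi^e|+r|\nabla\psi^e|=O(r^{3-\alpha}).
\label{psi}
\end{equation}

To find $\hat F$, we use the normal derivative that a unit step at radius $a$ produces in the plane,
\begin{equation}
\mathcal E(a,\rho)=\frac1\pi\Big[\frac{\mathrm K(k)}{a+\rho}+\frac{\mathrm E(k)}{a-\rho}\Big],\qquad k^2=\frac{4a\rho}{(a+\rho)^2}.
\end{equation}
This has the form of the in-plane field of a current loop, with $\mathrm K$ and $\mathrm E$ the complete elliptic integrals. The other gaps contribute
\begin{equation}
F_i=\sum_{j\ne i}\Delta V_j\,\mathcal E(\rho_j,\rho_i).
\label{Fi}
\end{equation}
If an enclosure is present, $F_i$ also includes the smooth change that it causes in $\partial_zV^{(0)}(\rho_i,0)$. As $\xi\to0$ on $z=0$,
\[
\mathcal E(\rho_i,\rho)=-\frac1{\pi\xi}+\frac{\ln(8\rho_i/|\xi|)}{2\pi\rho_i}+o(1),\qquad
\partial_zS_0=-\frac1{\pi\xi},\qquad
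\partial_zT_0=-\frac2\pi\Big(1+\ln\frac{|\xi|}{\ell}\Big).
\]
Differentiating Eq.~\eqref{outer} with respect to $z$ and using $\nabla\psi\to0$ gives
\begin{equation}
\hat F=F_i+\frac{\Delta V_i}{2\pi\rho_i}\ln\frac{8\rho_i}{\ell}.
\label{Fhat}
\end{equation}

\subsection{The True Potential near a Deep Gap}

Let $D$ consist of the slot and the half-disc $r<\delta$, $z>0$. The radius $\delta$ is small and independent of $w$, and $D$ stays away from the axis, the other gaps and the enclosure. We put $s=w+|\xi|+\max(z,0)$.

\subsubsection{A Comparison Estimate}

For a bounded function $\varepsilon$ on $D$ that is continuous up to the boundary, we claim that
\begin{equation}
|\nabla^2\varepsilon|\le\frac{\eta}{w+|\xi|}\ \text{ in }D,\quad|\varepsilon|\le\eta s\ \text{ on }\partial D
\quad\Longrightarrow\quad\varepsilon\lesssim\eta s\ \text{ in }D.
\label{lemma}
\end{equation}
The function $b(\xi)=(w+|\xi|)\ln(1+|\xi|/w)-|\xi|$ satisfies $b''=1/(w+|\xi|)$ and $0\le b\lesssim s$. Hence $\pm\varepsilon+\eta b$ is subharmonic, with boundary values $\lesssim\eta s$.

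Now let $X=\ell(1-i\zeta)=|X|e^{i\varphi}$. Then $|\varphi|<\pi/2$, and by Eq.~\eqref{map} the ratio $|X|/s$ lies between two positive constants. Choose a constant $C$ with $\ln(C/|X|)\ge1$ on $D$. The harmonic function
\[
\operatorname{Re}\,[X\ln(C/X)]=|X|\,[\cos\varphi\,\ln(C/|X|)+\varphi\sin\varphi]
\]
is at least $|X|$ and is $\lesssim s$. A suitable multiple of it bounds $\pm\varepsilon+\eta b$ by the maximum principle, which proves Eq.~\eqref{lemma}.

\subsubsection{Leading Order}

The function $v-\Delta V_iS$ has a bounded Laplacian and is $O(s)$ on $\partial D$. By Eq.~\eqref{lemma},
\begin{equation}
v-\Delta V_iS\lesssim s,\qquad\text{and hence}\qquad v^e\lesssim s .
\label{lead}
\end{equation}
On every mouth, $f=V-V^{(0)}$ is therefore bounded, with $f^e\lesssim w$. It follows that $\int f\,d\xi\lesssim w^2$ and $\int|\xi f|\,d\xi\lesssim w^2$. Above the plane, $V-V^{(0)}$ is the Poisson integral of these values. The kernel is smooth away from the mouths, so $d=v-v_0\lesssim w^2$ on the arc $r=\delta$.

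Let $\hat d$ be the two-dimensional Poisson integral of the values of $d$ on mouth $i$. These values are bounded and their even part is $\lesssim w$. Hence $\hat d\lesssim w^2/(w+r)^2$ and $\hat d^{\,e}\lesssim w^2/(w+r)$.

The difference $d-\hat d$ vanishes on $z=0$, is $\lesssim w^2$ on the arc, and satisfies $(\nabla^2+q)(d-\hat d)=-q\hat d$. On a small half-disc, $\nabla^2+q$ obeys the maximum principle and its Green function is at most logarithmic. Thus $d-\hat d\lesssim w^2$, and in the half-disc
\begin{equation}
d\lesssim\frac{w^2}{(w+r)^2},\qquad d^e\lesssim\frac{w^2}{w+r}.
\label{dbound}
\end{equation}

\subsubsection{Next Order}

Let $\chi$ be a smooth function of $r/w$ that is $0$ for $r\le w$ and $1$ for $r\ge2w$. We set $\chi\psi=0$ in the slot and consider
\begin{equation}
\varepsilon=v-\Delta V_iS-\frac{\Delta V_i}{4\rho_i}T-\hat FP-\chi\psi .
\end{equation}
It has the following properties.
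\begin{itemize}
\item On the metal, $\varepsilon=(1-\chi)g$. Hence $\varepsilon\lesssim w^2$ and $\varepsilon^e\lesssim w^3$.
\item On the arc, $\varepsilon=d-\Delta V_i(S-S_0)-\frac{\Delta V_i}{4\rho_i}(T-T_0)-\hat F(P-z)\lesssim w^2$.
\item For $r\ge2w$ and $z>0$, $\nabla^2\varepsilon=-qd$. The odd part of $q$ is $O(\xi)$, so Eq.~\eqref{dbound} gives $\nabla^2\varepsilon\lesssim w^2/r^2$ and $\nabla^2\varepsilon^e\lesssim w^2/r$.
\item In the rest of $D$ we have $s=O(w)$ and $\nabla^2\varepsilon=-qv-\nabla^2(\chi\psi)$. Equations~\eqref{psi} and \eqref{lead} give $\nabla^2\varepsilon\lesssim1$ and $\nabla^2\varepsilon^e\lesssim w$.
\end{itemize}
Equation~\eqref{lemma} therefore applies to $\varepsilon$ with $\eta\lesssim w$, and to $\varepsilon^e$ with $\eta\lesssim w^2$. On the mouth this gives $\varepsilon\lesssim w^2$ and $\varepsilon^e\lesssim w^3$.

On the mouth we also have $\chi=0$ and $T=2\xi S+T_1$. Multiplying $v$ by $(1+\xi/\rho_i)^{-1/2}$ cancels the term in $\xi S$ and leaves
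\begin{equation}
V-V^{(0)}=\Delta V_i(S-S_0)+\frac{\Delta V_i}{4\rho_i}T_1+\hat FP+\varepsilon_1,\qquad
\varepsilon_1\lesssim w^2,\quad\varepsilon_1^e\lesssim w^3 .
\label{mouth}
\end{equation}

\subsection{Axial Potential and Effective Radii}

The Poisson kernel for a point on the axis is $-\partial_\rho\Phi$. We integrate Eq.~\eqref{mouth} against its Taylor expansion about $\rho_i$. The first term of Eq.~\eqref{mouth} is odd and bounded, and the next two are even and $\lesssim w$. All contributions other than the three integrals \eqref{ints} are therefore $\lesssim w^4$. With Eq.~\eqref{Fhat} we obtain, for every $\alpha>0$,
\begin{equation}
V(0,z)=\sum_{i=1}^N\Big[\Delta V_i\,\Phi-M_i\,\partial_\rho\Phi+\frac{w^2}{2\pi^2}\Delta V_i\,\partial_\rho^2\Phi\Big]_{\rho=\rho_i}+O(w^{4-\alpha}),
\label{main}
\end{equation}
where
\begin{equation}
M_i=\frac{w^2}{2\pi}\Big[F_i+\frac{\Delta V_i}{2\pi\rho_i}\Big(\ln\frac{16\pi\rho_i}{w}+\frac32\Big)\Big].
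\label{M}
\end{equation}
The same argument applies to every $z$-derivative of the kernel. Equation~\eqref{main} thus holds for every coefficient $C_k$, locally uniformly in the radii and voltages.

The linear, cubic and corner-law profiles of \cite{mal} are all odd about the middle of the gap. They give Eq.~\eqref{main} with $M_i=0$, and with $1/\pi^2\approx0.101$ replaced by $1/12$, $0.098$ and $1/10$, respectively. Their error is therefore of order $w^2\ln(1/w)$, the same as that of ignoring the gaps. The prefactor in Eq.~\eqref{M} is $4/\pi^2$ times that for thin electrodes, a ratio that was estimated numerically as about $0.5$ in \cite{schmied}.

If all $\Delta V_i\ne0$, Eq.~\eqref{stream} turns Eq.~\eqref{main} into a design rule. Define the effective radii
\begin{equation}
\rho_i^*=\rho_i-\frac{w^2}{4\pi^2\rho_i}\Big(\ln\frac{16\pi\rho_i}{w}-\frac12\Big)-\frac{w^2F_i}{2\pi\,\Delta V_i},
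\label{eff}
\end{equation}
and let $C_k^*$ be the coefficients of the \emph{gapless} trap with these radii and the same voltages. Then
\begin{equation}
C_k=C_k^*-\frac{w^2}{2\pi^2}(k+1)(k+2)\,C_{k+2}^*+O(w^{4-\alpha}).
\label{rule}
\end{equation}

\section{Harmonic Optimization of an $N$-Gap Planar Trap}
\label{design}

In this section and the next, the gaps have zero width and there is no enclosure.

\subsection{The Trap as a Quadrature Rule}

We describe each gap by a node $u_i\in(0,1)$ and a weight $W_i$, and introduce the moments $m_j$:
\begin{equation}
\rho_i=\sqrt{1/u_i-1},\qquad\Delta V_i=-\frac{W_i}{3(1-u_i)\sqrt{u_i}},\qquad m_j=\sum_{i=1}^NW_iu_i^j .
\label{nodes}
\end{equation}
Equation~\eqref{gapless} gives $\partial_zV=-\frac13\sum_iW_i[1+u_i(z^2-1)]^{-3/2}$. The ideal gradient is $t=\sqrt{1+(z^2-1)}-1$. Expanding both in powers of $z^2-1=2t(1+t/2)$ yields
\begin{equation}
\partial_zV-t=\sum_{j\ge0}\gamma_j\,\delta m_j\,t^j\Big(1+\frac t2\Big)^j,\qquad
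\gamma_j=(-1)^{j-1}\frac{(2j+1)!!}{3\,j!}.
\label{dm}
\end{equation}
Here $\delta m_j=m_j-\bar m_j$, and the ideal moments are
\begin{equation}
\bar m_0=0,\qquad\bar m_j=\frac{3}{4j^2-1}\quad(j\ge1).
\end{equation}
Thus $C_1,\dots,C_{k+1}$ have their ideal values exactly when $\delta m_0=\dots=\delta m_k=0$.

Let $L$ be the linear functional on polynomials with $L(u^j)=\bar m_j$. It satisfies
\begin{equation}
L(uf)=\frac32\int_0^1f(x^2)(1-x^2)\,dx .
\label{weight}
\end{equation}
We put $n=N-1$, prescribe the outermost node $u_N=\epsilon$, and define $\Lambda(f)=L((u-\epsilon)f)$. For small $\epsilon$, Eq.~\eqref{weight} shows that $\Lambda$ is positive on squares of nonzero polynomials of degree at most $n$. Let $p_0,\dots,p_n$ be its monic orthogonal polynomials, let $H_k=\Lambda(p_k^2)$, and let $\Sigma_k$ be the sum of the zeros of $p_k$.

Suppose that $\Omega$ is monic of degree $n$, has simple zeros $u_1,\dots,u_n$ in $(\epsilon,1)$, and satisfies $\Lambda(\Omega f)=0$ for $\deg f\le n-2$. We choose the interpolation weights
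\begin{equation}
W_i=L\Big(\prod_{j\ne i}\frac{u-u_j}{u_i-u_j}\Big),\qquad i=1,\dots,N.
\label{weights}
\end{equation}
Division by $(u-\epsilon)\Omega$ then shows that $\sum_iW_if(u_i)=L(f)$ for $\deg f\le2n-1$. Taking $f=(u-\epsilon)\Omega^2/(u-u_i)^2$ gives $W_i>0$ for $i\le n$. Since $m_0=0$, we have $W_N<0$.

\subsection{Closed-Form Radii and Voltages}
\label{closed}

We take
\begin{equation}
\Omega=p_n+\tau p_{n-1}.
\label{Omega}
\end{equation}
Then $\delta m_j=0$ for $j\le2n-1$, which gives all conditions \eqref{cond} except $C_{2N}=0$. By Eq.~\eqref{dm}, this last condition is
\begin{equation}
\delta m_{2n+1}=\kappa\,\delta m_{2n},\qquad\kappa=\frac{n(2n+1)}{4n+3}.
\end{equation}
The polynomials $(u-\epsilon)\Omega p_{n-1}$ and $(u-\epsilon)\Omega p_n$ vanish at all nodes. Their quadrature errors are therefore
\[
\delta m_{2n}=-\tau H_{n-1},\qquad\delta m_{2n+1}+(\tau-2\Sigma_n-\epsilon)\,\delta m_{2n}=-H_n .
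\]
Hence $C_{2N}=0$ is equivalent to $\tau^2-B\tau-H_n/H_{n-1}=0$, with $B=2\Sigma_n+\epsilon-\kappa$. We choose the negative root, which is simple:
\begin{equation}
\tau=\frac B2-\sqrt{\frac{B^2}{4}+\frac{H_n}{H_{n-1}}}\,.
\label{tau}
\end{equation}

It remains to show that the zeros of $\Omega$ are admissible. At $\epsilon=0$, Eq.~\eqref{weight} identifies $p_k(x^2)$ as the monic Gegenbauer polynomial of degree $2k$ and index $3/2$. For this family \cite{szego}, the recurrence coefficients are $k(k+2)/[(2k+1)(2k+3)]<1/4$, and consecutive values at $x=1$ have the ratio $(k+3)/(2k+3)>1/2$. Also, $\Sigma_n=n(2n-1)/(4n+1)$. Consequently, for $n\ge2$,
\[
\frac{H_n}{H_{n-1}}<\frac1{16},\qquad\frac{p_n(1)}{p_{n-1}(1)}>\frac14,\qquad
B=\frac{n(8n^2-2n-7)}{(4n+1)(4n+3)}>0 .
\]
It follows that $-1/4<\tau<0$ and $\Omega(1)>0$. At the zeros of $p_n$, the polynomial $\Omega$ alternates in sign, and it is negative at the largest one. It therefore has $n$ simple zeros in $(0,1)$. By continuity they lie in $(\epsilon,1)$ for small $\epsilon>0$.

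We have proved the following. \emph{For every $N\ge3$ and every sufficiently large $\rho_N$, Eqs.~\eqref{nodes}, \eqref{weights}, \eqref{Omega} and \eqref{tau} define an $N$-gap trap that satisfies Eq.~\eqref{cond}, and hence $a_2=\dots=a_{2N-1}=0$.} For any given $\epsilon$, one only needs to check that the zeros lie in $(\epsilon,1)$.

As an example, the sample trap of \cite{mal} has $\rho_3/z_0=9.2408/1.4342$, so $\epsilon=0.02352$. The formulas give $\Sigma_2=0.6278$, $H_2/H_1=0.0595$ and $\tau=-0.1211$. The nodes are $0.67289$ and $0.07603$, corresponding to $z_0/\rho_1=1.434$ and $\rho_2/\rho_1=5.000$. These are the values found there by numerical optimization.

\subsection{Minimal Number of Gaps}

The choice $\tau=0$ gives a trap with $C_3=\dots=C_{2N-1}=0$. This sequence cannot be continued to $C_{2N}$ by any choice of $N$ radii and voltages. If it could, then $\delta m_j=0$ for all $j\le2N-1$. Applying the rule to $f=u\prod_{j\ne i}(u-u_j)^2$ and using Eq.~\eqref{weight} would give $W_i>0$ for every $i$, contradicting $\sum_iW_i=m_0=0$. Replacing $N$ by $N-1$, we see that no gapless trap with fewer than $N$ gaps satisfies Eq.~\eqref{cond}.

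\section{Ninth-Order Optimization of a Four-Gap Trap}
\label{four}

With four gaps, Sec.~\ref{closed} reaches seventh order. The odd coefficients $C_k$ do not need to vanish, however, and releasing $C_5$ gains two more orders. We now show that Eq.~\eqref{cond9} has a solution with $N=4$ and $\rho_4=7z_0$, that is, $\epsilon=0.02$.

Put $\beta=c_4$. By Eq.~\eqref{dm}, the first five conditions in Eq.~\eqref{cond9} fix
\[
(m_0,\dots,m_5)=\Big(0,\ 1,\ \frac15,\ \frac3{35},\ \frac1{21}-\frac{8\beta}{105},\ \frac1{33}-\frac{16\beta}{231}\Big).
\]
The same equation gives
\begin{align}
c_6&=-\tfrac72\beta+\gamma_6\delta m_6,\qquad
c_7=-\tfrac92\beta+3\gamma_6\delta m_6+\gamma_7\delta m_7,\nonumber\\
c_9&=-\tfrac58\beta+\tfrac52\gamma_6\delta m_6+\tfrac{21}4\gamma_7\delta m_7+4\gamma_8\delta m_8+\gamma_9\delta m_9 .
\label{c679}
\end{align}

We define $L$ and $\Lambda$ from these six moments in place of the ideal ones. With $\lambda_j=m_{j+1}-\epsilon m_j$ we find $p_1=u-0.18$, $H_1=0.0493143$, and $p_2=u^2-\Sigma_2u+\Pi$, where
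\begin{align*}
\Sigma_2&=(\lambda_3-0.18\lambda_2)/H_1=0.632599-1.544998\,\beta,\\
\Pi&=0.18\,\Sigma_2-\lambda_2=0.032154-0.278100\,\beta,\\
H_2&=\lambda_4-\Sigma_2\lambda_3+\Pi\lambda_2=(29.3873+286.558\,\beta-1177.14\,\beta^2)\times10^{-4}.
\end{align*}
Long decimals in this section are rounded. The cubic
\begin{equation}
\Omega=(u-y)\,p_2-(H_2/H_1)\,p_1
\end{equation}
is orthogonal to $1$ and $u$ for every $y$. If its zeros are admissible, the weights \eqref{weights} reproduce $m_0,\dots,m_5$. The higher moments of the trap obey the linear recurrence for the $\lambda_j$ whose characteristic polynomial is $\Omega$. In particular, $m_6$ is linear in $y$ with slope $H_2$.

By Eq.~\eqref{c679}, the condition on $c_7$ is
\[
m_7-\frac75m_6=-\frac2{143}+\frac{16}{2145}\Big(\frac92\beta+\frac{36}{25}\beta^2\Big).
\]
Inserting the recurrence turns it into the quadratic equation
\begin{equation}
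H_2\,[\,y^2+(2\Sigma_2-1.38)\,y\,]=R,\qquad
R=(7.0084-28.345\,\beta-68.16\,\beta^2-475.2\,\beta^3+2810\,\beta^4)\times10^{-4}.
\label{y}
\end{equation}

On the interval $-0.044\le\beta\le-0.040$, these polynomials satisfy
\[
0.694<\Sigma_2<0.701,\quad0.043<\Pi<0.045,\quad14.4<10^4H_2<16.1,\quad8.0<10^4R<8.2 .
\]
Equation~\eqref{y} therefore has a simple positive root $y(\beta)$, analytic in $\beta$, with $0.68<y<0.76$. Further, $0<H_2/H_1<0.033$, $p_2(\epsilon)>0.029$, $p_2(0.18)=-H_1<0$ and $p_2(1)>0.34$. At $\epsilon$, at the two zeros of $p_2$, and at $1$, the signs of $\Omega$ are thus $-,+,-,+$. Every $\beta$ in the interval gives an admissible trap.

The remaining condition is $G(\beta)\equiv c_9-\frac{22}7\beta c_6=0$. Table~\ref{ivt} shows that $G$ has opposite signs at the ends of the interval, by margins far larger than the rounding errors. Being analytic, $G$ has an isolated zero at which it changes sign. \emph{Hence there is a four-gap trap with $a_2=\dots=a_9=0$.}

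\begin{table}[h]
\caption{The four-gap family at the ends of the interval.}
\label{ivt}
\begin{tabular}{ccccccccc}
\hline\hline
$\beta$&$y$&$m_6$&$m_7$&$m_8$&$m_9$&$c_6$&$c_9$&$G$\\
\hline
$-0.040$&$0.704920$&$0.0230503$&$0.0169589$&$0.0130155$&$0.0102975$&$0.0104$&$-0.0091$&$-0.0078$\\
$-0.044$&$0.740344$&$0.0232204$&$0.0170664$&$0.0131192$&$0.0104363$&$0.0138$&$+0.0078$&$+0.0097$\\
\hline\hline
\end{tabular}
\end{table}

Interpolation locates a zero at $\beta\approx-0.04192$, with the parameters listed in Table~\ref{nine}. Equation~\eqref{period2} gives the first remaining coefficient, $a_{10}\approx-0.012$. For the thermal amplitude distribution used in \cite{mal}, the resulting frequency width is
\[
\sigma_f\approx32\sqrt{10!-(5!)^2}\;f_z\,|a_{10}|\,\Big(\frac{k_BT_z}{m\omega_z^2z_0^2}\Big)^5 .
\]
At the working point of the sample trap of \cite{mal} ($z_0=14.34\,\mu$m, $f_z=4$\,GHz, $T_z=4$\,K), this is below $10^{-4}$\,Hz, compared with $2.86$\,Hz for three gaps. The largest voltage rises from $26$\,V to $35$\,V. This width describes classical anharmonic broadening only, and other disturbances will dominate at that level.

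\begin{table}[h]
\caption{Rounded parameters of the ninth-order four-gap trap. The last two columns are for an electron with $z_0=14.34\,\mu$m and $f_z=4$\,GHz.}
\label{nine}
\begin{tabular}{cccccc}
\hline\hline
$i$&$u_i$&$\rho_i/z_0$&$\Delta V_i$ (scaled)&$\rho_i$ ($\mu$m)&$V_i$ (V)\\
\hline
1&0.8440&0.430&$-0.0998$&6.17&13.93\\
2&0.5145&0.971&$-0.393$&13.9&14.00\\
3&0.0599&3.96&$-27.7$&56.8&14.29\\
4&0.02&7&$47.0$&100.4&34.73\\
\hline\hline
\end{tabular}
\end{table}

\section{Effect of Finite Electrode Gaps}
\label{effect}

\subsection{Existence of Optimized Traps with Deep Gaps}

With $\rho_N$ fixed, a trap has $2N-1$ free parameters. The moments $m_0,\dots,m_{2N-2}$ are local coordinates for them. Indeed, the Jacobian with respect to the nodes and weights is a confluent Vandermonde determinant times $W_1\cdots W_n\ne0$.

In Sec.~\ref{closed}, the conditions fix all these moments except the last. That one is linear in $\tau$, and $\tau$ is a simple root. The Jacobian of the conditions \eqref{cond} is therefore invertible.

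In Sec.~\ref{four}, the first six conditions have independent gradients, because $y$ is a simple root. They define a curve along which the seventh condition changes sign at an isolated zero. In both cases, the solution is isolated and has local topological degree $\pm1$.

For fixed $w$, the true coefficients $C_k$ depend continuously on radii and voltages. This holds because the potentials are uniformly bounded and equicontinuous up to the boundary, and the bounded solution is unique. By Eq.~\eqref{main}, the true coefficients converge locally uniformly to the gapless ones as $w\to0$. A zero of nonzero degree survives such a perturbation.

\emph{For all sufficiently small $w$, there are thus traps with deep gaps that satisfy Eq.~\eqref{cond} exactly, for any given $N\ge3$, and four-gap traps that satisfy Eq.~\eqref{cond9} exactly.} Their parameters tend to the gapless ones as $w\to0$. The same argument allows for a sufficiently large grounded enclosure.

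\subsection{Analytic Re-Optimization of Geometry and Voltages}

For the designs of Sec.~\ref{closed}, the gap correction is explicit. Among the constrained orders $k$, the second term of Eq.~\eqref{rule} is nonzero only for $k=2N-3$ and $k=2N$. This leads to three steps.
\begin{enumerate}
\item Compute the gapless design and its coefficients $C_{2N-1}$ and $C_{2N+2}$.
\item Repeat the construction with the $\bar m_j$ replaced by the moments of the target potential $\frac12(t^2+C^*_{2N-3}t^{2N-3}+C^*_{2N}t^{2N})$, where
\[
C^*_{2N-3}=\frac{w^2}{\pi^2}(N-1)(2N-1)\,C_{2N-1},\qquad
C^*_{2N}=\frac{w^2}{\pi^2}(N+1)(2N+1)\,C_{2N+2}.
\]
Equations~\eqref{weights}--\eqref{tau} are unchanged. This gives the voltages and the effective radii $\rho_i^*$.
\item Obtain the gap radii $\rho_i$ from Eq.~\eqref{eff}, evaluating its two correction terms at $\rho_i^*$.
\end{enumerate}
By Eq.~\eqref{rule}, the resulting deep-gap trap satisfies Eq.~\eqref{cond} up to $O(w^{4-\alpha})$. The explicit terms in Eq.~\eqref{main} converge to the gapless ones together with their derivatives in the parameters. Their Jacobian therefore stays uniformly invertible, and the computed parameters lie within $O(w^{4-\alpha})$ of an exact solution.

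\section{Comparison of Analytic Results with Published Finite-Element Simulations}
\label{fem}

Tables~II and III of \cite{mal} provide a test at the largest gap width studied there, $w=\rho_1/2$. In this section we use their units, with $\rho_1=10\,\mu$m as the unit of length. The corner-law design has radii $(1,\,5,\,8.1983)$, voltage steps $(-0.6486,\,-48.72,\,75.47)$ and $z_0=1.3576$, inside a long cylinder of radius $\rho_c=25$.

To leading order in $1/\rho_c$, the cylinder adds $\pi^{-1}\rho_c^{-3}\sum_j\Delta V_j\rho_j^2\int_0^\infty x^2(K_0/I_0)\,dx\approx0.05$ to each $F_i$, where $K_0$ and $I_0$ are modified Bessel functions. Equations~\eqref{Fi} and \eqref{M} then give
\[
F_i\approx(-0.69,\ 13.2,\ 1.91),\qquad M_i\approx(-0.052,\ 0.050,\ 0.555).
\]
The first step is displaced inward by $M_1/\Delta V_1\approx0.08$. This is the direction in which the simulated half-potential point moves in \cite{mal}. About half of the displacement comes from the field of the other gaps, and half from curvature.

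The corner-law model already contains the last term of Eq.~\eqref{main} to within $1.3\%$. We therefore add to it only $\sum_iM_i\rho_iz/(\rho_i^2+z^2)^{3/2}$, neglecting the effect of the enclosure on this small term. Its first five derivatives at $z=1.3576$ are $0.0191$, $-0.006$, $-0.021$, $0.109$ and $-0.39$. The fifth derivative of the corner-law potential itself is about $-0.7$.

Expanding about the new equilibrium and using $a_2=\frac34C_4-\frac{15}{16}C_3^2$ gives Table~\ref{comp}. Without any fitted parameter, the theory reproduces the shift in $z_0$ to about $1\%$, and the residual $a_2$ and thermal width to within $10\%$.

\begin{table}[h]
\caption{The corner-law design of \cite{mal} at $w=5\,\mu$m and $f_z=4$\,GHz.}
\label{comp}
\begin{tabular}{lccc}
\hline\hline
&Corner-law model \cite{mal}&Eq.~\eqref{main}&FEM \cite{mal}\\
\hline
$z_0$ ($\mu$m)&13.58&13.38&13.38\\
$a_2$&0&0.0081&0.0075\\
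$\sigma_f$ at 4\,K&3.2\,Hz&62\,kHz&58\,kHz\\
\hline\hline
\end{tabular}
\end{table}

\section{Summary}
\label{summ}

\begin{itemize}
\item The axial potential with deep gaps is given by Eqs.~\eqref{main} and \eqref{M}, with an error $O(w^{4-\alpha})$. Any gap profile that is odd about the gap center has an error of order $w^2\ln(1/w)$ (Sec.~\ref{gaps}).
\item For every $N\ge3$, a closed-form $N$-gap design has $a_2=\dots=a_{2N-1}=0$. The longest sequence of consecutive coefficients that a gapless $N$-gap trap without enclosure can cancel is $C_3,\dots,C_{2N-1}$ (Sec.~\ref{design}).
\item Four gaps suffice for $a_2=\dots=a_9=0$, at moderate radii and voltages (Sec.~\ref{four}).
\item These designs exist exactly for sufficiently narrow deep gaps. For the closed-form family, the corrected radii and voltages are explicit up to $O(w^{4-\alpha})$ (Sec.~\ref{effect}).
\item The new gap terms explain most of the published discrepancy between models and simulation at $w=\rho_1/2$ (Sec.~\ref{fem}).
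\end{itemize}

\section{Conclusion}

A planar Penning trap can be made harmonic to any prescribed order, and the leading effect of its electrode gaps can be compensated analytically. Deep gaps shift the effective radii by a known amount and couple each coefficient $C_k$ to $C_{k+2}$.

The error estimates are asymptotic, and we have not evaluated their constants. For gaps as wide as $\rho_1/2$, the accuracy is supported by the comparison in Sec.~\ref{fem} and not by a proved bound, so a final numerical adjustment is still needed to reach hertz-level widths there. The lower bound on the number of gaps concerns the coefficients $C_k$. The largest number of coefficients $a_k$ that $N$ gaps can cancel remains open, and the four-gap trap shows that the order can exceed $2N-1$.

\end{document}
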